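# A short self-contained proof of the counting and equidistribution of reciprocal geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erlandsson and Souto counted the conjugacy classes of infinite dihedral subgroups of a lattice in $\mathrm{PSL}_2\mathbb R$, and proved Sarnak's conjecture that the associated reciprocal geodesics equidistribute. We derive both results from one exact combinatorial identity and one integral in polar coordinates. No theorem on lattice points, or on the equidistribution of circles or arcs, is assumed. The only dynamical input is mixing of the geodesic flow, whose short proof is included. We also give an elementary proof of their lower bound for low-lying reciprocal geodesics.

## 1. Introduction

Let $\Gamma\subset G=\mathrm{PSL}_2\mathbb R$ be a lattice containing an involution, that is, an element of order two. The orbifold $\Gamma\backslash\mathbb H^2$ has area $V=2\pi|\chi|$, where $\chi$ is its orbifold Euler characteristic. Let $X=\Gamma\backslash T^1\mathbb H^2$, with geodesic flow $g_t$ and Liouville probability measure $m$. Put
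$$s=\sum_{[\sigma]}\frac1{|\mathcal N_\Gamma(\sigma)|},$$
where $[\sigma]$ runs over the finitely many conjugacy classes of involutions in $\Gamma$, and $\mathcal N_\Gamma$ denotes the normalizer.

An infinite dihedral subgroup $D\cong\mathbb Z/2*\mathbb Z/2$ of $\Gamma$ preserves a unique geodesic line $\mathcal A_D$. Its *length* $\ell(D)$ is the length of the interval $D\backslash\mathcal A_D$. The quotient of $\mathcal A_D$ by the translations in $D$ is the associated *reciprocal geodesic* $\gamma_D$, of length $2\ell(D)$. Let $\mu_D$ be the arc-length measure along $\gamma_D$ in $X$, of total mass $2\ell(D)$.

Let $\mathcal D(L)$ be the set of conjugacy classes of such subgroups with $\ell(D)\le L$, and put
$$N(L)=|\mathcal D(L)|,\qquad \mu_L=\sum_{D\in\mathcal D(L)}\mu_D .$$

**Theorem A** (Erlandsson–Souto [ES, Theorems 1.1 and 1.4]). *As $L\to\infty$:*

*(a)* $\displaystyle N(L)\sim\frac{s^2}{4|\chi|}\,e^L$.

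*(b)* $\displaystyle\frac{\mu_L(f)}{\|\mu_L\|}\to\int f\,dm$ *for every $f\in C_c(X)$.*

### Previous proofs

For $\mathrm{PSL}_2\mathbb Z$, where the constant is $3/8$, Sarnak [S] proved (a) and conjectured (b). I know of two proofs for general lattices.

Erlandsson and Souto [ES] parametrize dihedral subgroups by orbit points and estimate the fibres of the parametrization. They show that most dihedral subgroups are maximal and then apply Delsarte's lattice point theorem. For (b), they decompose a measure on geodesic arcs by the length of the arc, by the position along it, and by angular sector. They then use equidistribution of large circles and a uniform lattice point asymptotic in sectors.

Parkkonen and Paulin [PP3] prove a much more general theorem, in variable curvature and in some cases with error terms. They deduce it from their counting and equidistribution theorems for common perpendiculars [PP1, PP2]. These rest on mixing and on Patterson–Sullivan and skinning measures. The proof in [PP2] splits each arc in two and combines directional counts for the two pieces by Abel summation.

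### What is new

The contribution is a simpler proof of Theorem A, at full strength and including lattices with cusps. It is complete in Sections 2–4. I do not recover the extensions in [PP3].

1. **The reduction to arcs is exact.** If $A(L)$ counts the oriented geodesic arcs of length at most $L$ between fixed points of involutions, modulo $\Gamma$, then $2N(L)=A(L)+A(L/2)$. Multiplicities, fibre estimates and maximal subgroups are not needed.
2. **Equidistribution needs no further counting.** We thicken the arcs to disjoint boxes of equal volume. Integrating $1$ over the boxes gives (a). Integrating the absolute value of an ergodic average gives (b), and here an upper bound suffices. The decompositions and directional counts of both earlier proofs disappear.

Section 5 recovers the remaining main results of [ES]. The low-lying bound is proved there by a direct construction, whereas [ES] uses subgroup separability, spectra of amenable covers, and the Patterson–Sullivan formula for the critical exponent.

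Several underlying ideas are known. The link between reciprocal geodesics and pairs of involutions goes back to Fricke and Klein and is used in [S, ES, PP3]. Counting by thickening and mixing is Margulis's method [Ma]; see also [EM]. The proof of (b) is a form of the familiar principle that domination by an ergodic measure forces equidistribution; compare [AE].

## 2. Dihedral groups and arcs

Every involution in $G$ is the half-turn $\sigma_p$ about a point $p\in\mathbb H^2$. Let
$$P=\{p\in\mathbb H^2:\sigma_p\in\Gamma\}.$$
Since $\gamma\sigma_p\gamma^{-1}=\sigma_{\gamma p}$, the set $P$ is a finite union of $\Gamma$-orbits, and $\mathcal N_\Gamma(\sigma_p)$ is the stabilizer $\Gamma_p$. Orbits are locally finite, so there is $\rho>0$ such that distinct points of $P$ are at distance at least $\rho$.

An *arc* is the $\Gamma$-orbit $\alpha$ of an ordered pair $(p,q)$ of distinct points of $P$. Its length is $\ell(\alpha)=d(p,q)$, and its *reverse* $\bar\alpha$ is the orbit of $(q,p)$. Let $A(L)$ be the number of arcs of length at most $L$. This number is finite.

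**Lemma 1.** *The map $(p,q)\mapsto\langle\sigma_p,\sigma_q\rangle$ induces a length-preserving bijection from arcs modulo reversal to conjugacy classes of infinite dihedral subgroups of $\Gamma$. Moreover,*
$$2N(L)=A(L)+A(L/2).\tag{1}$$

*Proof.* Every infinite dihedral group is generated by two distinct involutions. Conversely, given $p\ne q$ in $P$, identify the line through them with $\mathbb R$ so that $p=0$ and $q=\ell>0$. Then $h=\sigma_q\sigma_p$ is the translation by $2\ell$ along this line. The group $D=\langle\sigma_p,\sigma_q\rangle$ consists of the translations $h^n$ and the half-turns $h^n\sigma_p=\sigma_{n\ell}$, for $n\in\mathbb Z$. So it is infinite dihedral, of length $\ell$.

The half-turns $\sigma_{i\ell}$ and $\sigma_{j\ell}$ generate $D$ exactly when $|i-j|=1$, and $D$ permutes the sets $\{n\ell,(n+1)\ell\}$ transitively. Hence $D$ determines $\{p,q\}$ up to the action of $D$. This proves the bijection.

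It follows that $2N(L)-A(L)$ is the number of arcs of length at most $L$ with $\alpha=\bar\alpha$. The only element of $G$ exchanging $p$ and $q$ is the half-turn about their midpoint $z$. So $\alpha=\bar\alpha$ exactly when $z\in P$. The equivariant map $(p,q)\mapsto(p,z)$, with inverse $(p,z)\mapsto(p,\sigma_zp)$, identifies these arcs with all arcs of length at most $L/2$. ∎

## 3. Two standard facts

The first fact is mixing, due to Hedlund and a special case of Moore's theorem [Mo]. The proof below is not new. It combines Mautner's argument with a commutation trick that, to my recollection, appears in [EN].

**Lemma 2.** *For real $\varphi,\psi\in L^2(X)$, we have $\int(\varphi\circ g_t)\,\psi\,dm\to\int\varphi\,dm\int\psi\,dm$ as $|t|\to\infty$.*

*Proof.* Identify $X$ with $\Gamma\backslash G$, so that $g_t$ is right multiplication by $a_t=\mathrm{diag}(e^{t/2},e^{-t/2})$. Right translation defines a strongly continuous unitary representation $U$ of $G$ on the $L^2$ functions of mean zero. We must show that $U(a_t)\to0$ weakly. Taking adjoints, we may assume $t\to+\infty$. By weak sequential compactness of the operator unit ball, it suffices to show that every weak limit $T=\lim U(a_{t_n})$ with $t_n\to+\infty$ is zero.

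If $u$ is upper unipotent, then $a_{-t}ua_t\to1$, and so
$$\|U(u)U(a_t)\varphi-U(a_t)\varphi\|=\|U(a_{-t}ua_t)\varphi-\varphi\|\to0 .$$
Thus upper unipotent matrices fix every vector in the range of $T$. In the same way, lower unipotent matrices fix every vector in the range of $T^*=\lim U(a_{-t_n})$.

Now $T$ commutes with every $U(a_t)$, hence with $T^*$. So $TT^*\varphi=T^*T\varphi$ is fixed by both unipotent subgroups. These generate $G$, so this function is constant, hence zero. Therefore $\|T\varphi\|^2=\langle T^*T\varphi,\varphi\rangle=0$. ∎

For real $f\in L^2(X)$ of mean zero, put $f_t=\frac1t\int_0^tf\circ g_u\,du$. Lemma 2 and dominated convergence give
$$\|f_t\|_1^2\le\|f_t\|_2^2=\int_0^1\!\!\int_0^1\langle f\circ g_{t(u-u')},f\rangle\,du\,du'\longrightarrow0\qquad(t\to\infty).\tag{2}$$

The second fact is that segments with close endpoints have close averages. We regard functions on $X$ as functions on $T^1\mathbb H^2$, which we equip with a $G$-invariant Riemannian metric.

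**Lemma 3.** *Let $f$ be uniformly continuous, and let $F(x,y)$ be the mean of $f$ over the unit tangent vectors of the segment from $x$ to $y$. For each $\eta>0$ there is $\varepsilon\in(0,\rho/4)$ such that*
$$|F(x,y)-F(p,q)|\le\eta\quad\text{whenever}\quad d(p,q)\ge\rho,\quad d(x,p)<\varepsilon,\quad d(y,q)<\varepsilon .$$

*Proof.* Let $v(z,w)$ be the unit vector at $z$ pointing to $w\neq z$. The map $v$ is continuous and equivariant, and $G$ is transitive on pairs of points at distance $\rho/2$. So we can choose $\varepsilon\in(0,\rho/4)$ such that, for every such pair, moving $z$ and $w$ by less than $\varepsilon$ changes $f(\pm v(z,w))$ by at most $\eta$.

Parametrize $[p,q]$ and $[x,y]$ at constant speed by $c,\tilde c:[0,1]\to\mathbb H^2$. By convexity of the distance, $d(c(u),\tilde c(u))<\varepsilon$ for all $u$. Given $u$, choose $u'\in[0,1]$ with $d(c(u),c(u'))=\rho/2$. The two unit tangent vectors at time $u$ are $\pm v(c(u),c(u'))$ and $\pm v(\tilde c(u),\tilde c(u'))$, both with the sign of $u'-u$. The values of $f$ on them differ by at most $\eta$. Integrate over $u$. ∎

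## 4. Proof of Theorem A

### The integral

The group $\Gamma$ acts freely on $Y=\{(x,y)\in\mathbb H^2\times\mathbb H^2:x\ne y\}$, because an element of $G$ fixing two points is trivial. Describe $(x,y)$ by the vector $v=v(x,y)$ and the distance $t=d(x,y)$. This identifies $\Gamma\backslash Y$ with $X\times(0,\infty)$. In polar coordinates about $x$, the area element is $dy=\sinh t\,d\theta\,dt$. The measure $dx\,d\theta$ on $X$ has mass $2\pi V$, so on $\Gamma\backslash Y$ we have
$$dx\,dy=2\pi V\,\sinh t\;dm(v)\,dt .$$

Fix $0<\varepsilon<\rho/4$. The open discs $B_p$ of radius $\varepsilon$ about the points $p\in P$ are disjoint. Let $b$ be their common area, and let $E\subset X$ be the image of the set of vectors based in them. Since $\Gamma_p\backslash B_p$ has area $b/|\Gamma_p|$,
$$m(E)=bs/V .$$

The boxes $B_p\times B_q$ with $p\ne q$ are disjoint, and $\Gamma$ permutes them freely. So the arcs $\alpha$ give disjoint boxes $Q_\alpha\subset\Gamma\backslash Y$, each of measure exactly $b^2$. On $Q_\alpha$ we have $|t-\ell(\alpha)|<2\varepsilon$.

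Two points of $\bigcup_pB_p$ lie in different discs exactly when their distance exceeds $2\varepsilon$. Thus the union of the $Q_\alpha$ is $\{(v,t):v\in E,\ g_tv\in E,\ t>2\varepsilon\}$. For every measurable $\Phi\ge0$ on $\Gamma\backslash Y$ we obtain
$$\sum_\alpha\int_{Q_\alpha}\Phi\;dx\,dy=2\pi V\int_{2\varepsilon}^\infty\left(\int_{E\cap g_{-t}E}\Phi(v,t)\,dm(v)\right)\sinh t\,dt.\tag{3}$$

### Counting

Take $\Phi=\mathbf 1_{t\le L}$, and call the common value in (3) $W(L)$. The left side gives
$$b^2A(L-2\varepsilon)\le W(L)\le b^2A(L+2\varepsilon).$$
By Lemma 2, $m(E\cap g_{-t}E)\to m(E)^2$. So the right side gives
$$W(L)\sim\pi V\,m(E)^2e^L=b^2\kappa\, e^L,\qquad\text{where }\ \kappa=\frac{\pi s^2}{V}=\frac{s^2}{2|\chi|}.$$
Hence the lower and upper limits of $e^{-L}A(L)$ lie between $e^{-2\varepsilon}\kappa$ and $e^{2\varepsilon}\kappa$. Letting $\varepsilon\to0$, we get
$$A(L)\sim\kappa\, e^L.\tag{4}$$
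By (1), $N(L)\sim\frac12\kappa e^L$. This is (a).

### Equidistribution

Take a real function in $C_c(X)$ and subtract its mean. The resulting function $f$ is bounded, uniformly continuous and of mean zero. We must show that $\mu_L(f)=o(\|\mu_L\|)$.

Given $\eta>0$, take $F$ and $\varepsilon$ from Lemma 3. The function $F$ is $\Gamma$-invariant, and in the coordinates $(v,t)$ it is $f_t(v)$. On $Q_\alpha$ we have $|F|\ge|F(\alpha)|-\eta$. Apply (3) to $\Phi=|F|\,\mathbf 1_{t\le L+2\varepsilon}$, and enlarge $E\cap g_{-t}E$ to all of $X$. By (2),
$$b^2\sum_{\ell(\alpha)\le L}\big(|F(\alpha)|-\eta\big)\le2\pi V\int_0^{L+2\varepsilon}\|f_t\|_1\sinh t\,dt=o(e^L).$$
Here $b$ does not depend on $L$. So (4) gives $\limsup_{L\to\infty} e^{-L}\sum_{\ell(\alpha)\le L}|F(\alpha)|\le\kappa\eta$. Since $\eta$ is arbitrary, this upper limit is zero.

For $D=\langle\sigma_p,\sigma_q\rangle$, one period of $\gamma_D$ lifts to the segment from $p$ through $q$ to $\sigma_qp$. Its second half is the image under $\sigma_q\in\Gamma$ of the segment from $q$ to $p$. Thus
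$$\mu_D(f)=\ell(D)\big(F(p,q)+F(q,p)\big),$$
and Lemma 1 gives
$$\sum_{D\in\mathcal D(L)}\frac{|\mu_D(f)|}{2\ell(D)}\le\sum_{\ell(\alpha)\le L}|F(\alpha)|=o(e^L).\tag{5}$$
In particular $\mu_L(f)=o(Le^L)$. On the other hand,
$$\|\mu_L\|\ge L\big(N(L)-N(L/2)\big)\sim\tfrac12\kappa Le^L .$$
This proves (b), and completes the proof of Theorem A. ∎

**Remark.** The absolute values in (5) give more than (b). For each test function in $C_c(X)$ and each $\eta>0$, all but $o(N(L))$ of the geodesics $\gamma_D$ individually have average within $\eta$ of the Liouville average.

## 5. The other results of Erlandsson and Souto

### Maximal subgroups and primitive geodesics

A closed geodesic is called reciprocal if it is represented by a hyperbolic element $h\in\Gamma$ conjugate in $\Gamma$ to $h^{-1}$. The following statement covers Corollary 1.2 of [ES] and the remark after Theorem 1.4 there.

**Corollary B.** *Theorem A remains true if one counts, and sums over, classes of maximal infinite dihedral subgroups of length at most $L$. It also remains true for reciprocal geodesics, or primitive reciprocal geodesics, of length at most $2L$. The number of reciprocal geodesics of trace at most $\tau$ is asymptotic to $s^2\tau/(4|\chi|)$.*

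*Proof.* An element conjugating $h$ to $h^{-1}$ reverses the axis of $h$, so it is a half-turn $\sigma_p$ about a point of that axis. Then $h\sigma_p$ is another half-turn $\sigma_q$, and $h=\sigma_q\sigma_p$. Thus every reciprocal geodesic is some $\gamma_D$.

Let $D=\langle\sigma_p,\sigma_q\rangle$, and suppose that no point of $P$ lies strictly between $p$ and $q$. Then $D$ contains the half-turn about every point of $P\cap\mathcal A_D$. So $D$ is maximal, and no other infinite dihedral subgroup has the same translation subgroup. Also $\gamma_D$ is primitive: if $\sigma_q\sigma_p=h_0^j$ with $h_0\in\Gamma$ and $j\ge2$, then $h_0\sigma_p$ is a half-turn about a point strictly between $p$ and $q$.

It remains to bound the number of other classes in $\mathcal D(L)$. The set $P\cap\mathcal A_D$ is discrete and symmetric about each of its points, so it is an arithmetic progression. Each remaining class therefore comes from prolonging an arc of length at most $L/2$ by an integer factor at most $L/\rho$. There are at most $(L/\rho)A(L/2)=O(Le^{L/2})$ such classes. Their total mass is $O(L^2e^{L/2})$, so they affect neither (a) nor (b).

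Finally, $\gamma_D$ has trace $2\cosh\ell(D)\sim e^{\ell(D)}$. ∎

### Low-lying geodesics

The next result is [ES, Theorem 1.3]. For the modular group it is due to Bourgain and Kontorovich [BK], who prove it with an additional arithmetic condition on the geodesics. Our construction is in the spirit of the trees of orbit points used by Bishop and Jones [BJ].

**Theorem C.** *For every $\delta>0$ there is a compact set $K\subset\Gamma\backslash\mathbb H^2$ such that, for all large $L$, more than $e^{(1-\delta)L}$ classes $D\in\mathcal D(L)$ have $\gamma_D\subset K$.*

*Proof.* We may assume $\delta<1$. Let $R$ be large. The constants $c,C>0$ below depend only on $\Gamma$.

Fix $o\in P$ and write $r(x)=d(o,x)$. For $q\in P\setminus\{o\}$, call $q'\in P$ a *child* of $q$, and $q$ a *parent* of $q'$, if $2\le d(q,q')\le R$ and the angle at $q$ between $o$ and $q'$ is at least $\pi/2$.

*Each $q$ has at least $ce^R$ children.* Let $p_1,\dots,p_k$ represent the orbits in $P$, and let $\Delta=\max d(p_i,p_j)$. Every arc has a representative starting at some $p_i$. So the closed disc of radius $R$ about any $p_j$, and hence about any $q\in P$, contains at least $A(R-\Delta)/k$ points of $P$. Boundedly many of them are within distance $2$ of $q$. At least half of the others are children, because $\sigma_q$ preserves $P$ and replaces the angle by its supplement. Now apply (4).

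*Chains stay near geodesics.* Let $q'$ be a child of $q$, and let $\theta$ be the angle between them at $o$. Then
$$\sinh r(q')\ge2\sinh r(q),\qquad\theta\le\frac1{\sinh r(q)}.$$
The first inequality follows from the law of cosines, which gives $\cosh r(q')\ge\cosh2\cdot\cosh r(q)$. For the second, $[o,q']$ meets the line perpendicular to $[o,q]$ at $q$, at some distance $a$ from $q$. The resulting right triangle gives $\tan\theta=\tanh a/\sinh r(q)$.

Let $q_0,\dots,q_n$ be a *chain*, meaning that each point is a child of the previous one. Summing a geometric series shows that the angle at $o$ between $q_i$ and $q_n$ is at most $2/\sinh r(q_i)$. A circular arc of radius $r$ and angle $\theta$ has length $\theta\sinh r$. Therefore
$$q_i\text{ is within distance }2\text{ of the point of }[o,q_n]\text{ at distance }r(q_i)\text{ from }o.\tag{6}$$

*Each $q'$ has at most $CR$ parents.* By (6) with $n=1$, they all lie within distance $2$ of a final piece of $[o,q']$ of length at most $R$. The bound follows because $P$ is $\rho$-separated.

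*Conclusion.* Fix $q_0\in P\setminus\{o\}$. Then fix $R\ge r(q_0)$ so large that the bounds above hold and $ce^R/(CR)\ge e^{(1-\delta/2)R}$. Let $S_n$ be the set of endpoints $q_n$ of chains $q_0,\dots,q_n$. Counting parent–child pairs gives $CR\,|S_{n+1}|\ge ce^R|S_n|$, so
$$|S_n|\ge e^{(1-\delta/2)nR}.$$

Along a chain, $r$ increases by at most $R$ at each step. Thus each $q\in S_n$ has $r(q)\le(n+1)R$, and by (6) the segment $[o,q]$ stays within $R+2$ of $P$. The reciprocal geodesic of $\langle\sigma_o,\sigma_q\rangle$ has the same image in $\Gamma\backslash\mathbb H^2$ as this segment. It therefore lies in the closed $(R+2)$-neighbourhood $K$ of the finite set $\Gamma\backslash P$, and $K$ is compact.

By Lemma 1, at most $2|\Gamma_o|$ points $q$ give the same conjugacy class. Taking $n=\lfloor L/R\rfloor-1$, we obtain at least
$$\frac{e^{(1-\delta/2)(L-2R)}}{2|\Gamma_o|}$$
classes in $\mathcal D(L)$ with $\gamma_D\subset K$. This exceeds $e^{(1-\delta)L}$ for large $L$. ∎
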